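# The Witt class in every even dimension.

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $K$ be an infinite field. The finite sets of points in general position in $\mathbf P^{n-1}(K)$ are the simplices of an acyclic complex. Divide its $n$-chains by the boundaries, and pass to the coinvariants $U$ of a subgroup $G$ of $PGL(n,K)$. The quotient map is an invariant cocycle, and it defines a class in $H^n(G,U)$. This is the tautological class of Dymara and Januszkiewicz [DJ1]. To use it, one has to compute $U$.

For $G=PSL(2,K)$ the group $U$ is the Witt group $W(K)$, and the class is the Witt class of Nekovář [Ne]. The main computation of [DJ1] (Theorem 8.1) treats all $n$, but it requires $K$ to be ordered and takes $G=PGL_+(n,K)$. For even $n$ it gives $U=\mathbf Z$ and an Euler class $eu$. Its variant for the space of rays $\mathbf P^{n-1}_+(K)$ gives integral classes $eu_k$, $0\le k\le n/2$. The coinvariants of $PSL(n,K)$ are set aside there as too large to handle. We compute them.

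**Theorem A** (Theorems 3.1, 4.1). *Let $n\ge2$.*

*a) For every infinite field, the coefficient group of $PSL(n,K)$ acting on $\mathbf P^{n-1}(K)$ is $W(K)$ for even $n$, and $0$ for odd $n$. For even $n$ the tautological cocycle is*
$$([v_0],\dots,[v_n])\mapsto\Big\langle\prod_{i=0}^n(-1)^i\det(v_0,\dots,\widehat{v_i},\dots,v_n)\Big\rangle .$$

*b) For every ordered field, the coefficient group of $SL(n,K)$ acting on $\mathbf P_+^{n-1}(K)$ is $W(K)\oplus\mathbf Z^{n/2}$ for even $n$, and $\mathbf Z^{(n+1)/2}$ for odd $n$.*

Thus there is a *Witt class* $w_n\in H^n(PSL(n,K),W(K))$ for every even $n$. Its signature at any ordering of $K$ is the corresponding class $eu$.

In [DJ1] the proportionality and product formulae for Euler classes (10.1, 11.1, 12.5, 13.2) are proved after evaluation on cycles. We show that they hold in integral cohomology.

**Theorem B** (Sections 5, 6). *Over an ordered field, $eu_k=(-1)^k\binom{n+1}{k}eu_0$. For even $n$ the class $eu$ pulls back to $2^neu_0$. For odd $n\geq3$ the class $eu_0$ has order exactly $2$. The Whitney sum formula holds for $eu_0$ and, over every infinite field, for the Witt classes.*

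Finally, we study the *range* of $w_n$, that is, the group of its values on integral $n$-cycles. Let $I\subset W(K)$ be the fundamental ideal. Let $J$ be the ideal generated by $I^2$ and the elements $1-\langle\zeta\rangle$ with $\zeta\in K$, $\zeta^n=1$.

**Theorem C** (Sections 7, 8). *Let $n$ be even.*

*a) The class $w_n$ comes from $H^n(PSL(n,K),J^{n/2})$, and its range contains $I^n$.*

*b) On $SL(n,K)$ the range is exactly $I^n$, and the class vanishes if and only if $I^n=0$.*

*c) On $PSL(n,\mathbf R)$ the range of $w_n=eu$ is $2^{n/2}\mathbf Z$ if $n\equiv2\pmod4$, and $2^{n/2+1}\mathbf Z$ if $4\mid n$.*

So both bounds in a) are attained. We do not determine the exact range on $PSL(n,K)$ for every field. For example, we leave it open for $K=\mathbf Q$, $n\ge4$.

For $n=2$, Theorem A a) and Theorem C are known; see [Ne], [Kr-T], [DJ1], [DJ2], [DJ3]. In that case $J$ is the group $I^2_+(K)$ of [DJ3]. Over $\mathbf R$, the cocycle for $eu_0$ goes back to Sullivan [Sul], and the product of signs of minors appears in Bucher and Monod [BuM]. Our proof of proportionality modifies Smillie's averaging argument (see [Gro, 1.3]).

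The join product used below was introduced, for configurations of vectors, by Suslin [Sus]. Hutchinson and Tao [HT] and Schlichting [Sch] developed it for $SL(n)$, and we take from them the idea of reducing to low dimensions by decomposing generators into joins. Following Barge and Morel [BaM], they study a map $H_n(SL(n,K))\to K_n^{MW}(K)$ and show that it is onto for even $n$. Thus the existence of a class with range $I^n$ on the linear group is known, and Theorem C b) is a counterpart of their result for $w_n$. From these papers we use only homological stability, and only in Section 8.

Part I introduces a cocycle depending on auxiliary weights and computes the coefficient groups. Part II proves the identities between the classes. Part III concerns their values.

# I. Coefficients.

## 1. Configuration complexes and joins.

The field $K$ is infinite, of any characteristic, and $\dot K=K\setminus\{0\}$. Let $R=\mathbf Z[\dot K]$ be the group ring, with basis elements $\langle a\rangle$. The Witt ring $W=W(K)$ of symmetric bilinear forms is the quotient of $R$ by the relations
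$$\langle a^2\rangle=1,\qquad\langle-1\rangle=-1,\qquad\langle a\rangle+\langle b\rangle=\langle a+b\rangle(1+\langle ab\rangle)\quad(a+b\ne0)\tag{1.1}$$
([EKM, Theorem 4.8]). The ideal $I$ is generated by the elements $1+\langle a\rangle$. An ordering of $K$, with positive cone $K_+$, gives the signature homomorphism $\operatorname{sgn}\colon W\to\mathbf Z$.

A tuple of vectors in $K^n$ is *generic* if all its subtuples of length at most $n$ are linearly independent. For a subgroup $A\le\dot K$, let $X_n(A)$ be the complex with vertex set $(K^n\setminus\{0\})/A$ whose simplices are represented by generic tuples. It is acyclic: for $n\ge2$ every finite subcomplex can be coned off by a sufficiently general vector, and for $n=1$ it is a full simplex.

Chains are alternating unless stated otherwise. The boundary map identifies $C_n/B_n$ with the group $Z_{n-1}X_n(A)$ of reduced cycles. Hence the coefficient group is
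$$U_n(A)=\big(Z_{n-1}X_n(A)\big)_{SL(n,K)} .$$
The class of an $n$-simplex in $U_n(A)$ means the class of its boundary. A matrix acts on $U_n(A)$ through its determinant, so $U_n(A)$ is an $R$-module. We write $U_n=U_n(\dot K)$ and $U_n^+=U_n(K_+)$.

A basis of $K^k$ followed by a basis of $K^l$ is a basis of $K^k\oplus K^l$. This defines the *join* of cycles
$$Z_{k-1}X_k(A)\otimes Z_{l-1}X_l(A)\to Z_{k+l-1}X_{k+l}(A).$$
The join is equivariant for $GL(k,K)\times GL(l,K)$. It therefore induces an associative $R$-bilinear product $*\colon U_k(A)\times U_l(A)\to U_{k+l}(A)$.

For a generic tuple $v=(v_0,\dots,v_n)$ in $K^n$ put
$$\delta_i=(-1)^i\det(v_0,\dots,\widehat{v_i},\dots,v_n),\qquad\text{so that}\quad\sum_i\delta_iv_i=0 .$$
In particular, suppose that $v=(p,\tau)$, where $\tau=(v_1,\dots,v_n)$. Then
$$p=-\sum_{i=1}^na_iv_i,\qquad\delta_0=\det\tau,\qquad\delta_i=a_i\det\tau\tag{1.2}$$
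for unique $a_i\in\dot K$. A cycle $c=\sum n_\tau\tau$ is the boundary of the cone $\sum n_\tau(p,\tau)$, for any $p$ such that all $(p,\tau)$ are generic.

## 2. A cocycle with weights.

For a finite set $B\subset K$ put
$$\Sigma(B)=\sum_{b\in B}\ \prod_{a\in B\setminus\{b\}}\langle b-a\rangle\in R .$$

**Lemma 2.1.** *The following hold in $W$.*

*a) $\Sigma(B)=1$ if $|B|$ is odd, and $\Sigma(B)=0$ if $|B|$ is even.*

*b) If $r$ is even and $\xi_1,\dots,\xi_r\in K^2$ are pairwise independent, then $\sum_j\prod_{i\ne j}\langle\det(\xi_i,\xi_j)\rangle=0$.*

Proof. a) This is clear for $|B|\le1$. For distinct $t,a,b$, relation (1.1) applied to $t-a$ and $b-t$ gives
$$\langle t-a\rangle\langle t-b\rangle=1+\langle a-b\rangle\big(\langle t-a\rangle-\langle t-b\rangle\big).$$
Write $B=B'\sqcup\{a,b\}$ and substitute this in the summands indexed by $t\in B'$. We get
$$\Sigma(B)=\Sigma(B')+\langle a-b\rangle\big(\Sigma(B'\cup\{a\})-\Sigma(B'\cup\{b\})\big).$$
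By induction the last bracket vanishes, and a) follows.

b) Since $r-1$ is odd, rescaling one $\xi_i$ by $a$ multiplies every summand by $\langle a\rangle$. Applying $g\in GL(2,K)$ multiplies every summand by $\langle\det g\rangle$. So we may assume $\xi_i=(1,b_i)$, and then a) applies. ⋄

Let $z_0,\dots,z_n$ be elements of a commutative $W$-algebra. We regard $z_i$ as a weight attached to $v_i$. For a generic tuple $v$ define
$$\Omega(v;z)=\sum_{\substack{S\subseteq\{0,\dots,n\}\\|S|\text{ odd}}}\ \prod_{i\in S}\langle\delta_i\rangle\prod_{i\notin S}z_i .$$

**Proposition 2.2.**

*a) $\Omega$ is alternating in the pairs $(v_i,z_i)$, and $\Omega(gv;z)=\langle\det g\rangle\Omega(v;z)$.*

*b) Replacing $v_k$ by $av_k$ has the same effect as replacing $z_k$ by $\langle a\rangle z_k$.*

*c) $\Omega$ is a cocycle: its alternating sum over the faces of a generic weighted $(n+2)$-tuple is zero.*

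*d) If $z_0=1$ then, in the notation (1.2), $\Omega=\langle\det\tau\rangle\prod_{i=1}^n(z_i+\langle a_i\rangle)$.*

Proof. a) A transposition permutes the $\delta_i$ accordingly and negates all of them. A matrix $g$ multiplies all of them by $\det g$. Now use that $|S|$ is odd.

b) All $\delta_i$ with $i\ne k$ are multiplied by $a$. The $S$-summand is unchanged if $k\in S$, and is multiplied by $\langle a\rangle$ otherwise.

c) Let $\delta_i^j$ be the signed minor belonging to $v_i$ in the face that omits $v_j$. Put $m_{ij}=(-1)^j\delta^j_i$ and $m_{jj}=0$. For $i<j$, both $m_{ij}$ and $-m_{ji}$ equal $(-1)^{i+j}$ times the determinant with $v_i,v_j$ omitted. So the matrix $(m_{ij})$ is alternating. Its columns are linear relations between $v_0,\dots,v_{n+1}$, so its rank is $2$. Hence $m_{ij}=\det(\xi_i,\xi_j)$ for some pairwise independent $\xi_i\in K^2$.

In the alternating sum over the faces, collect the terms with the same $Q=S\cup\{j\}$. Since $|S|$ is odd, we obtain
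$$\sum_{|Q|\text{ even}}\Big(\sum_{j\in Q}\ \prod_{i\in Q\setminus\{j\}}\langle m_{ij}\rangle\Big)\prod_{i\notin Q}z_i .$$
Each bracket vanishes by Lemma 2.1.

d) For $S'\subseteq\{1,\dots,n\}$ exactly one of $S'$, $S'\cup\{0\}$ is odd. Its summand is $\langle\det\tau\rangle\prod_{i\in S'}\langle a_i\rangle\prod_{i\notin S'}z_i$. ⋄

For even $n$, setting all weights to $0$ gives
$$w(v)=\langle\delta_0\delta_1\cdots\delta_n\rangle .$$
By Proposition 2.2 this is a cocycle on $X_n(\dot K)$, and it induces an $R$-linear map $w\colon U_n\to W$.

## 3. The projective space.

**Theorem 3.1.** *Let $n\ge2$. If $n$ is odd, then $U_n=0$. If $n$ is even, then $w\colon U_n\to W$ is an isomorphism. These isomorphisms carry the join to the product of $W$.*

Proof. **The generator.** Let $\Delta_n=(-e_1-\dots-e_n,e_1,\dots,e_n)$. All its $\delta_i$ equal $1$. Let $\gamma_n\in U_n$ be its class. In the notation (1.2), the matrix with columns $a_iv_i$ maps $\Delta_n$ to the projective simplex $(p,\tau)$. Therefore
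$$[(p,\tau)]=\langle\det\tau\cdot a_1\cdots a_n\rangle\,\gamma_n .\tag{3.1}$$
So $U_n\simeq R/\mathfrak a_n$, where $\mathfrak a_n$ is the annihilator of $\gamma_n$. Scalar matrices act trivially, and exchanging $e_1$ with $e_2$ reverses the orientation of $\Delta_n$. Hence
$$\langle a^n\rangle\equiv1,\qquad\langle-1\rangle\equiv-1\pmod{\mathfrak a_n}.\tag{3.2}$$

**Two cones.** Write $\Delta_k=(v_0,\dots,v_k)$. For a set $B=\{b_0,\dots,b_k\}$ of $k+1$ scalars put $p_B=\sum b_iv_i$. The $j$-th face of $\Delta_k$ has determinant $(-1)^j$, and
$$p_B=-\sum_{i\ne j}(b_j-b_i)v_i .$$
Cone off $\partial\Delta_n$ from $p_B$. Then (3.1) and (3.2) give
$$\gamma_n=\Sigma(B)\,\gamma_n\qquad(|B|=n+1).\tag{3.3}$$
For $k+l=n$ with $k,l\geq 2$, cone off $\partial\Delta_k*\partial\Delta_l$ from $(p_B,p_{B'})\in K^k\oplus K^l$. On a join of two bases the coefficient in (3.1) is the product of the two coefficients. Hence
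$$\gamma_k*\gamma_l=\Sigma(B)\Sigma(B')\,\gamma_n\qquad(|B|=k+1,\ |B'|=l+1).\tag{3.4}$$

**Residue fields.** Let $\chi$ be a homomorphism from the ring $R/\mathfrak a_n$ onto a field. By (3.2) the elements $\chi\langle a\rangle$ are $n$-th roots of unity, so there are finitely many of them. Take an infinite sequence of distinct $b_i\in K$, and colour each pair $i<j$ by $\chi\langle b_j-b_i\rangle$. By Ramsey's theorem we may pass to an infinite subsequence on which all pairs have the same colour $\xi\ne0$. For $B=\{b_0,\dots,b_k\}$ we then have
$$\chi(\Sigma(B))=\sum_{j=0}^k\xi^j(-\xi)^{k-j}=\begin{cases}\xi^k&\text{for even }k,\\0&\text{for odd }k.\end{cases}\tag{3.5}$$

**Odd $n$.** Formulae (3.3) and (3.5) give $1=0$. So $R/\mathfrak a_n$ has no maximal ideal, and $U_n=0$.

**Even $n$.** Since $w(\gamma_n)=1$, it suffices to show that the relations (1.1) annihilate $U_n$. For $n=2$ they follow from (3.2) and from (3.3) with $B=\{0,a,-b\}$.

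For $n\ge4$ write $\gamma_2*\gamma_{n-2}=\rho\gamma_n$ with $\rho\in R/\mathfrak a_n$. Formula (3.4) computes the same element $\rho$ for all choices of $B,B'$. Given $\chi$, choose them as in (3.5); then $\chi(\rho)=\xi^2\xi^{n-2}\ne0$. Thus $\rho$ lies in no maximal ideal, and is a unit. It follows that the $R$-linear map $U_2\to U_n$, $y\mapsto y*\gamma_{n-2}$, is onto. So (1.1) annihilates $U_n$.

The last assertion follows from (3.4) and Lemma 2.1. ⋄

**Definition 3.2.** For even $n$, the *Witt class* $w_n\in H^n(PSL(n,K),W)$ is the tautological class of the action on $X_n(\dot K)$, that is, the class of the cocycle $w$.

**Remark 3.3.** For $D\le\dot K$, the coefficient group of $\{g:\det g\in D\}$ is obtained from $U_n$ by imposing $\langle d\rangle=1$ for $d\in D$. For $D=K_+$ and even $n$ this is the signature map $W\to\mathbf Z$. Comparing (3.1) with [DJ1, Remark 8.8], we see that $\operatorname{sgn}_*w_n$ is the restriction of $eu$. The class $w_n$ is bounded, by [DJ1, Theorem 3.1].

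## 4. The space of rays.

In this section $K$ is ordered. The group $U_1^+$ is infinite cyclic, generated by $u=[e_1]-[-e_1]$, and $\langle a\rangle u=\operatorname{sgn}(a)u$. Let $\eta\in U_2^+$ be the class of $\Delta_2$. Powers are taken with respect to the join.

**Theorem 4.1.** *For odd $n$, the group $U_n^+$ is free abelian with basis $u^{n-2j}*\eta^j$, $0\le j<n/2$. For even $n$, it is the direct sum of the free abelian group with that basis and of $R\eta^{n/2}\simeq W$.*

We need two lemmas. Give all vertices the same indeterminate weight $s$. By Proposition 2.2, the cocycle $\operatorname{sgn}\Omega(v;s,\dots,s)$ induces a map $\omega\colon U_n^+\to\mathbf Z[s]$. It satisfies $\omega(\langle a\rangle y)=\operatorname{sgn}(a)\omega(y)$, and direct substitution gives
$$\omega(u)=2s,\qquad\omega(\eta)=1+3s^2 .$$

**Lemma 4.2.** $\omega(y*y')=\omega(y)\,\omega(y')$.

Proof. Let $c=\sum n_\tau\tau$ be the boundary of an $n$-chain. Cone this chain off from a general vector $p$ of weight $1$. Proposition 2.2 c), d) gives
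$$\omega([c])=\sum n_\tau\operatorname{sgn}(\det\tau)\prod_i(s+\operatorname{sgn}a_i).$$
For a join of two cycles and $p=(p',p'')$, this expression is the product of the expressions for the two factors. ⋄

The projection from rays to lines induces surjections $q\colon U_n^+\to U_n$. They are $R$-linear and preserve joins.

**Lemma 4.3.** *For $n\ge2$ the kernel of $q$ is $u*U^+_{n-1}$.*

Proof. Clearly $q(u)=0$. Every projective $n$-simplex and $(n+1)$-simplex lifts to rays. So $\ker q$ is generated by differences of two $n$-simplices that differ only in the sign of one vertex. We may move this vertex to $e_1$. Up to sign, the difference is then the class $\phi(v_1,\dots,v_n)$ of the cycle
$$([e_1]-[-e_1])*\partial(v_1,\dots,v_n).$$
Here $v_i=(t_i,\bar v_i)\in K\oplus K^{n-1}$, and $(\bar v_1,\dots,\bar v_n)$ is generic. Fix the $\bar v_i$. The cycle is defined for all $t\in K^n$, and for $t=0$ its class lies in $u*U_{n-1}^+$. We show that the class does not depend on $t$.

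Let $\sum\bar\delta_i\bar v_i=0$ be the linear relation between the $\bar v_i$; all $\bar\delta_i$ are non-zero. For a linear functional $\ell$, the shear $t_i\mapsto t_i+\ell(\bar v_i)$ has determinant $1$ and fixes $e_1$. Hence $\phi=f(\sum\bar\delta_it_i)$ for some function $f\colon K\to U_n^+$. The matrix $\operatorname{diag}(2^n,1,\dots,1)$ fixes the rays $[\pm e_1]$. It acts trivially on $U_n^+$, because it has the same determinant as the scalar matrix $2$. Thus $f(2^nx)=f(x)$.

Choose $v_0$ so that $(\bar v_0,\dots,\bar v_n)$ is generic. From $\partial\partial=0$ we get
$$\phi(v_1,\dots,v_n)=\sum_{j=1}^n(-1)^{j-1}\phi(v_0,\dots,\widehat{v_j},\dots,v_n).$$
The $j$-th summand does not involve $t_j$. Therefore all $n$-fold finite differences of $f$ vanish.

Suppose that $f$ is not constant. Let $d\ge1$ be the largest integer for which the $d$-fold difference $F(x_1,\dots,x_d)$ of $f$, with increments $x_1,\dots,x_d$, is not identically zero. Then $F$ does not depend on the base point, and it is additive in each $x_i$. So
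$$F(x_1,\dots,x_d)=F(2^nx_1,\dots,2^nx_d)=2^{nd}F(x_1,\dots,x_d).$$
This means that $F((2^{nd}-1)x_1,x_2,\dots,x_d)=0$. Since $K$ has characteristic $0$, we get $F=0$, a contradiction. ⋄

Proof of Theorem 4.1. By Theorem 3.1 and Lemma 4.3, the quotient $U_n^+/(u*U^+_{n-1})$ is zero for odd $n\geq 3$. For even $n$ it is $W$, with $\eta^{n/2}$ mapping to $1$. By induction, the elements $u^{n-2j}*\eta^j$, $0\le j\le n/2$, generate $U_n^+$ over $R$. If $j<n/2$, then $\dot K$ acts on such an element by signs, so its $R$-span is its $\mathbf Z$-span.

Suppose that $r\in R$ maps to $0$ in $W$. Then $r\eta\in\ker q=\mathbf Zu^2$ and $\omega(r\eta)=0$. Since $\omega(u^2)=4s^2$, we get $r\eta=0$. Hence, for even $n$, the map $q$ sends $R\eta^{n/2}$ isomorphically onto $W$, while it kills the other generators. Finally, the generators with $j<n/2$ are independent over $\mathbf Z$, because their images $(2s)^{n-2j}(1+3s^2)^j$ under $\omega$ are. ⋄

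# II. Identities.

## 5. Proportionality of the Euler classes.

Let $K$ be ordered, $n\ge2$, and $G=GL_+(n,K)/K_+$. For an ordered $n$-simplex $\sigma$ of $X_n(K_+)$, let $N(\sigma)$ be the set of indices $i$ with $(-1)^n\delta_i<0$. For $0\le k\le n+1$ put
$$T_k(\sigma)=\mathbf 1_{|N(\sigma)|=k}-\mathbf 1_{|N(\sigma)|=n+1-k}.$$
We have $v_n=-\sum_{i<n}(\delta_i/\delta_n)v_i$. So for $k\le n/2$ these are the cocycles of [DJ1, Remark 8.8, Definition 8.9], and they represent the classes $eu_k\in H^n(G,\mathbf Z)$. The others are determined by $T_{n+1-k}=-T_k$.

**Theorem 5.1.** *In $H^n(G,\mathbf Z)$ we have $eu_k=(-1)^k\binom{n+1}{k}eu_0$. If $n$ is odd, then $2eu_0=0$.*

Proof. For a simplex $\sigma$ and a set $S$ of its vertices, let $\sigma_S$ be obtained by negating the vertices in $S$. Suppose that $\dim\sigma=n$ and $|S|=k$. Then $\delta_i$ is multiplied by $(-1)^k$ for $i\notin S$, and by $(-1)^{k-1}$ for $i\in S$. Hence
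$$T_0(\sigma_S)=(-1)^k\big(\mathbf 1_{N(\sigma)=S}-\mathbf 1_{N(\sigma)=S^c}\big),\qquad\sum_{|S|=k}T_0(\sigma_S)=(-1)^kT_k(\sigma).$$

Let $C_*=C_*X_n(K_+)$, and let $x$ be an indeterminate. Extend the rule $[v]\mapsto(1-x)[v]+x[-v]$ multilinearly to a $G$-map
$$\theta\colon C_*\to C_*\otimes\mathbf Z[x],\qquad\theta(\sigma)=\sum_Sx^{|S|}(1-x)^{\dim\sigma+1-|S|}\sigma_S .$$
Since $(1-x)+x=1$, this map commutes with the boundary and with the augmentation.

Let $\psi\colon P_*\to C_*$ be a map of resolutions, with $P_*$ projective. Both $\theta\psi$ and $\psi\otimes1$ map $P_*$ to the resolution $C_*\otimes\mathbf Z[x]$ of $\mathbf Z[x]$, and both cover the inclusion of $\mathbf Z$. So they are $G$-homotopic. Composing with $T_0$, we get in $H^n(G,\mathbf Z[x])$
$$\sum_{k=0}^{n+1}x^k(1-x)^{n+1-k}(-1)^k[T_k]=[T_0]=\sum_{k=0}^{n+1}x^k(1-x)^{n+1-k}\binom{n+1}{k}[T_0].$$
The polynomials $x^k(1-x)^{n+1-k}$ are part of a $\mathbf Z$-basis of $\mathbf Z[x]$, so we may compare coefficients. This gives the first claim. For $k=n+1$ it gives $(-1)^neu_0=eu_0$. ⋄

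Smillie's average over all sign changes corresponds to $x=1/2$.

**Corollary 5.2.** *For even $n$, the pull-back of $eu$ to $G$ equals $2^neu_0$.*

Proof. By [DJ1, Theorem 13.1] the pull-back is $\sum_{k\le n/2}(-1)^keu_k$, and $\sum_{k\le n/2}\binom{n+1}{k}=2^n$. ⋄

**Fact 5.3** (cf. [Sul]). *For a flat oriented real vector bundle of rank $n$ over a countable simplicial complex, $eu_0$ equals the topological Euler class $e$, up to a sign depending only on $n$.*

Proof. Choose a generic section over the vertices. By [DJ1, Theorem 4.4], the pull-back of $T_0$ represents $eu_0$. The affine extension of the section has no zero on the $(n-1)$-skeleton. It has a zero in an $n$-simplex exactly when all $\delta_i$ have the same sign. The local degree is then the sign of $\det(v_1-v_0,\dots,v_n-v_0)=\sum\delta_i$. So $(-1)^nT_0$ pulls back to the obstruction cocycle. ⋄

**Corollary 5.4.** *For odd $n\ge3$, the class $eu_k$ is non-zero if and only if $\binom{n+1}{k}$ is odd.*

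Proof. By Theorem 5.1 it is enough to show that $eu_0\ne0$. Restrict it to the group of diagonal matrices with entries $\pm1$ and determinant $1$. By [DJ1, Remark 8.10], the restriction is the same over $K$, $\mathbf Q$ and $\mathbf R$. Modulo $2$ it is therefore the top Stiefel–Whitney class $t_1\cdots t_n$. This is non-zero in the domain $\mathbf F_2[t_1,\dots,t_n]/(t_1+\dots+t_n)$. ⋄

## 6. The Whitney formula.

Let $K$ again be any infinite field. Let $\Gamma$ be a subgroup of $(GL(k,K)\times GL(l,K))/A$, where $A\le\dot K$ is embedded as scalars. For $r=k,\ l,\ k+l$ the group $\Gamma$ acts on $X_r(A)$. Let $\tau_r\in H^r(\Gamma,U_r(A))$ be the tautological classes, possibly with twisted coefficients. Cup products are given on homogeneous cochains by
$$(\alpha\cup\beta)(g_0,\dots,g_{k+l})=\alpha(g_0,\dots,g_k)*\beta(g_k,\dots,g_{k+l}).$$

**Theorem 6.1.** $\tau_{k+l}=\tau_k\cup\tau_l$.

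Proof. Let $D^r$ be the complex with $D^r_p=C_{p-1}X_r(A)$ for $0\le p\le r$ and zero elsewhere; here $D_0^r=\mathbf Z$. Its only homology is $Z_{r-1}X_r(A)$, in degree $r$. The join is a $\Gamma$-chain map $D^k\otimes D^l\to D^{k+l}$.

Let $P_*$ be the homogeneous standard resolution of $\Gamma$, and let $\psi\colon P_*\to C_*X_r(A)$ be a map of resolutions. The cocycle $t_r=\partial\psi_r\colon P_r\to Z_{r-1}X_r(A)$ induces $\tau_r$. Regard it as a chain map $P_*\to D^r$ concentrated in degree $r$. The augmentation $\epsilon$ is another chain map $P_*\to D^r$, concentrated in degree $0$. Put $h_p=(-1)^p\psi_p$ for $p<r$, and $h_p=0$ otherwise. Then
$$\partial h+h\partial=\epsilon-(-1)^rt_r .$$

Tensor the homotopic maps for $r=k$ and $r=l$. Precompose with the Alexander–Whitney diagonal, and compose with the join. This shows that $\epsilon\colon P_*\to D^{k+l}$ is $\Gamma$-homotopic to $(-1)^{k+l}t_k\cup t_l$. Hence $t_{k+l}$ and $t_k\cup t_l$ are homotopic as maps to $D^{k+l}$. The inclusion of the top cycle group into $D^{k+l}$ is a quasi-isomorphism, and $P_*$ is projective. So they are already homotopic as maps to that group (see [Brown, I, §8]), which means that they are cohomologous. ⋄

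**Corollary 6.2.** *Let $E$, $E'$ be flat bundles of ranks $k$, $l$ over the same base.*

*a) If $k,l$ are even and the structure groups are $SL(k,K)$, $SL(l,K)$, then $w_{k+l}(E\oplus E')=w_k(E)\cup w_l(E')$.*

*b) If $K$ is ordered and the structure groups are $GL_+(k,K)$, $GL_+(l,K)$, then $eu_0(E\oplus E')=eu_0(E)\cup eu_0(E')$.*

*The corresponding cross product formulae hold as well.*

Proof. The map $w$ is multiplicative by Theorem 3.1. On $U_n^+$, the value of $\omega$ at $s=1$ is $(-2)^nT_0$, so $T_0$ is multiplicative by Lemma 4.2. Apply these coefficient maps to Theorem 6.1. For cross products, pull both bundles back to the product of their bases. ⋄

# III. Values.

In this part $n=2m\ge2$.

## 7. Reduction of coefficients.

Let $\mu$ be any group of $n$-th roots of unity in $K$, and put $G=SL(n,K)/\mu$. Let $J$ be the ideal of $W$ generated by $I^2$ and the elements $1-\langle\zeta\rangle$, $\zeta\in\mu$. We put $J^k=W$ for $k\le0$. The pull-back of the Witt class to $G$ is still denoted by $w_n$.

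**Theorem 7.1.** *The class $w_n$ lies in the image of $H^n(G,J^m)\to H^n(G,W)$.*

Proof. We construct a resolution of $J^m$ in which $\Omega$, with indeterminate weights, is an invariant cocycle.

**Polynomials in the weights.** Let $\Lambda_p$ be the even part of $W[z_0,\dots,z_p]/(z_i^2-1)$. Put $x_i=z_{i-1}z_i$ and $y_i=1-x_i$. The products $y_Q=\prod_{i\in Q}y_i$, for $Q\subseteq\{1,\dots,p\}$, form a basis of $\Lambda_p$. For an even subset $S=\{i_1<\dots<i_{2j}\}$ of $\{0,\dots,p\}$ put
$$b_S=(1-z_{i_1}z_{i_2})(1-z_{i_2}z_{i_3})\cdots(1-z_{i_{2j-1}}z_{i_{2j}}),\qquad b_\emptyset=1 .$$
The expansion of $b_S$ contains every even square-free monomial in the variables indexed by $S$, with coefficient $\pm1$. So the $b_S$ form another basis.

Both bases are defined over $\mathbf Z$. We claim that, over $\mathbf Z$,
$$\operatorname{span}\{b_S:|S|\ge2j\}=\operatorname{span}\{y_Q:|Q|\ge2j-1\}.$$
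Indeed, for $i<k$ the factor $1-z_iz_k=1-\prod_{i<l\le k}(1-y_l)$ involves only $y_Q$ with $\emptyset\ne Q\subseteq(i,k]$. The intervals belonging to the factors of $b_S$ are disjoint, so the left side is contained in the right side. Both sides are direct summands. They have the same rank, because $\binom{p+1}{2i}=\binom{p}{2i-1}+\binom{p}{2i}$. This proves the claim.

Consequently we may define
$$M_p=\bigoplus_SJ^{\,m-|S|/2}\,b_S=\bigoplus_QJ^{\,m-\lceil|Q|/2\rceil}\,y_Q\subseteq\Lambda_p .\tag{7.1}$$
For $\zeta\in\mu$, the substitution $z_i\mapsto\langle\zeta\rangle z_i$ sends each $y_l$ to itself or to $(1-\langle\zeta\rangle)+\langle\zeta\rangle y_l$. When $y_Q$ is expanded after this substitution, each lost factor $y_l$ is replaced by an element of $J$. By the second description in (7.1), the substitution preserves $M_p$.

**The resolution.** Let $F^p$ be the group of $M_p$-valued functions $f$ on generic $(p+1)$-tuples of vectors with the following property: multiplying $v_i$ by $\zeta\in\mu$ has the same effect on $f$ as substituting $\langle\zeta\rangle z_i$ for $z_i$. The group $SL(n,K)$ acts on $F^p$ through the arguments. The scalars in $\mu$ act trivially, because the polynomials are even. So $F^p$ is a $G$-module. Define
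$$df(v_0,\dots,v_{p+1};z_0,\dots,z_{p+1})=\sum_j(-1)^jf(\dots,\widehat{v_j},\dots;\dots,\widehat{z_j},\dots).$$
By the first description in (7.1), $d$ maps $F^p$ to $F^{p+1}$.

We claim that $F^*$ is a resolution of the trivial module $J^m$. Choose a vector representing each vertex of $X_n(\mu)$. This identifies $F^p$ with the group of all $M_p$-valued functions on ordered $p$-simplices of $X_n(\mu)$. Expanding in the basis $b_S$, we get an isomorphism of complexes of abelian groups
$$F^*\simeq\prod_{j\ge0}\operatorname{Hom}(L^j_*,J^{m-j}).$$
Here $L^j_p$ is free on the ordered $p$-simplices with $2j$ marked vertices. Its boundary is the usual alternating sum, restricted to the terms that omit an unmarked vertex.

The complex $L^0_*$ is the ordered chain complex, a resolution of $\mathbf Z$. For $j>0$ the complex $L^j_*$ is exact. Indeed, placing a general unmarked vertex $v$ in front of a chain $c$ gives $\partial(v,c)=c-(v,\partial c)$. Being free and bounded below, $L^j_*$ is then contractible. The claim follows.

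**The cocycle.** Put $c_i=\langle\delta_i\rangle z_i$. Since $c_i^2=z_i^2=1$, we have
$$\Omega=z_0\cdots z_n\sum_{|S|\text{ odd}}\prod_{i\in S}c_i=z_0\cdots z_n\,c_0\prod_{i=1}^n(1+c_{i-1}c_i)=\langle\delta_0\rangle\,x_2x_4\cdots x_n\prod_{i=1}^n\big(1+\langle\delta_{i-1}\delta_i\rangle x_i\big).$$
For even $i$, absorb $x_i$ into the $i$-th factor. Every factor then has the form $\alpha_i+\beta_iy_i$, with $\beta_i\in W$ and $\alpha_i=1+\langle\delta_{i-1}\delta_i\rangle\in I$. So the coefficient of $y_Q$ in $\Omega$ lies in $I^{n-|Q|}\subseteq J^{m-\lceil|Q|/2\rceil}$. Together with Proposition 2.2, this shows that $\Omega$ is a $G$-invariant cocycle in $F^n$.

An invariant $n$-cocycle in a resolution of a module $M$ defines a class in $H^n(G,M)$, naturally with respect to maps of resolutions. Thus $\Omega$ defines a class in $H^n(G,J^m)$. Now take the constant term in the basis of square-free monomials in the $z_i$. This is a $G$-cochain map from $F^*$ to the $W$-valued ordered cochains of $X_n(\mu)$. It covers the inclusion $J^m\to W$, and it sends $\Omega$ to $w$. ⋄

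**Corollary 7.2.** *The range of $w_n$ on $H_n(G,\mathbf Z)$ lies between $I^n$ and $J^m$. If $\mu$ consists of squares, then the range is $I^n$, and $w_n=0$ if and only if $I^n=0$.*

Proof. Every element of $I^2$ is the Witt class of a flat $SL(2,K)$-bundle over some closed oriented surface ([DJ2, Theorem B]). By Corollary 6.2, products of $m$ such bundles realize all products of $m$ elements of $I^2$. These generate $I^n$ additively. The rest follows from Theorem 7.1, since $J=I^2$ when $\mu$ consists of squares. ⋄

The second statement applies to $SL(n,K)$ over every infinite field, and to $PSL(n,K)$ in characteristic $2$.

## 8. Flat real projective bundles.

Let $G=PSL(n,\mathbf R)=PGL_+(n,\mathbf R)$ and $\tilde G=SL(n,\mathbf R)$, both discrete. Here $W=\mathbf Z$, $J=2\mathbf Z$ and $w_n=eu$. By Corollary 5.2 and Fact 5.3, the class $eu$ of a flat vector bundle is $\pm2^ne$.

**Theorem 8.1.** *The range of $eu$ on $H_n(G,\mathbf Z)$ is $2^m\mathbf Z$ for odd $m$, and $2^{m+1}\mathbf Z$ for even $m$. For every $m$, the class $eu$ does not come from a proper subgroup of the coefficient group $J^m=2^m\mathbf Z$.*

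Proof. By Corollary 7.2 the range is $N\mathbf Z$, where $2^m\mid N\mid2^n$.

**A divisible subgroup.** Let $\tilde C\simeq\mathbf Z/2^\infty$ be the group of plane rotations of $2$-power order, acting diagonally on $(\mathbf R^2)^m$. Let $\iota\colon C=\tilde C/\{\pm1\}\to G$ be the inclusion. The group $C$ is again isomorphic to $\mathbf Z/2^\infty$. Passing to the limit over finite cyclic subgroups gives the following facts.

- The group $H_{n-1}(C)\simeq\mathbf Z/2^\infty$ is divisible, and inversion of $C$ acts on it by $(-1)^m$.
- We have $H^n(\tilde C,\mathbf Z)=\mathbf Z_2x^m$ and $H^n(C,\mathbf Z)=\mathbf Z_2y^m$. Here $\mathbf Z_2$ denotes the $2$-adic integers, $x$ is the Euler class of the plane representation, and $y$ pulls back to $2x$.

So the pull-back from $C$ to $\tilde C$ is injective on $H^n$. On $\tilde C$ we have $eu=\pm2^nx^m$. Therefore
$$\iota^*eu=\pm2^my^m .\tag{8.1}$$

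**Existence of small values.** Let $g\in GL(n,\mathbf R)$ be an involution of determinant $-1$, acting by conjugation. Then $g^*eu=-eu$.

By [HT] (see also [Sch]), the map $H_q(SL(n,\mathbf R))\to H_q(SL(n+1,\mathbf R))$ is an isomorphism for $q<n$. Conjugation by $g$ becomes inner in the larger group. So $g$ acts trivially on $H_q(\tilde G)$ for $q<n$.

The central extension $\tilde G\to G$ gives a fibration $B\tilde G\to BG\to K(\mathbf Z/2,2)$, on which $g$ acts over the identity of the base. In its homology spectral sequence, $g$ acts trivially on all terms of total degree $n-1$. Hence $(1-g_*)^n=2^{n-1}(1-g_*)$ vanishes on $H_{n-1}(G)$. Since $H_{n-1}(C)$ is divisible, it follows that
$$g_*\iota_*=\iota_*\quad\text{on }H_{n-1}(C).\tag{8.2}$$

The reduction of $eu$ modulo $N$ vanishes on integral cycles. By the universal coefficient theorem it lies in $\operatorname{Ext}(H_{n-1}(G),\mathbf Z/N)$. Its pull-back along a homomorphism therefore depends only on the induced map on $H_{n-1}$. So (8.2) gives $\iota^*eu\equiv-\iota^*eu\pmod N$. By (8.1), $N\mid2^{m+1}$.

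If $m$ is odd, take $g=\operatorname{diag}(1,-1,\dots,1,-1)$. This matrix inverts $C$, so (8.2) reads $2\iota_*=0$. By divisibility, $\iota_*=0$ on $H_{n-1}(C)$. Then $\iota^*eu\equiv0\pmod N$, and $N=2^m$.

For every $m$, the only proper subgroup of $2^m\mathbf Z$ that could contain the range is now $2^{m+1}\mathbf Z$. By (8.1), the class $eu$ is not divisible by $2^{m+1}$. This proves the last assertion of the theorem.

**The extra factor for even $m$.** It remains to show that $2^{m+1}\mid N$ when $m$ is even. Consider the integral cohomology spectral sequence of
$$B(\mathbf Z/2)\to BSO(n)\to BPSO(n),$$
where the compact groups have their usual topology. The odd rows vanish, and the positive even rows are killed by $2$. So $H^n(BSO(n))$ has a filtration $F^0\supseteq F^2\supseteq\dots\supseteq F^n$ whose successive quotients are killed by $2$. The last term consists of the classes pulled back from $BPSO(n)$. In particular, $2^{m-2}F^4\subseteq F^n$.

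Let $T$ be the maximal torus of $SO(n)$, and filter $H^n(BT)$ in the same way, using $BT\to B(T/\pm1)$. In both cases $F^0/F^2$ embeds in $H^n(B(\mathbf Z/2))$, and $F^2/F^4$ embeds in $H^2(\text{base},\mathbf Z/2)$. Restriction to the torus is injective on the latter group, because $\pi_1(T/\pm1)\to\pi_1(PSO(n))$ is onto. Hence a class lies in $F^4$ if its restriction to $BT$ does.

Write $H^*(BT)=\mathbf Z[x_1,\dots,x_m]$, so that $e$ restricts to $x_1\cdots x_m$. Let $\mathfrak b$ be the ideal generated by all $x_i\pm x_j$, including $2x_i$. These generators come from $B(T/\pm1)$, so elements of $\mathfrak b^2$ have filtration at least $4$. Modulo $\mathfrak b^2$ we have
$$x_i^2\equiv x_1^2,\qquad2x_1x_i\equiv2x_1^2,\qquad4x_1^2\equiv0 .$$
In particular $2x_1\cdots x_m\equiv2x_1^m$.

Let $r$ be the largest power of $2$ dividing $m/2$. Then $m/r\equiv2\pmod4$. The polynomial
$$\sum_{|S|=r}\ \prod_{i\in S}x_i^{m/r}$$
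is symmetric in the $x_i^2$. So it is the restriction of an integral polynomial $P\in H^n(BSO(n))$ in the Pontryagin classes. It has $\binom mr=\frac mr\binom{m-1}{r-1}$ terms. This number is $2$ modulo $4$, because $\binom{m-1}{r-1}$ is odd by Lucas's theorem. Thus $P$ also restricts to $2x_1^m$ modulo $\mathfrak b^2$.

It follows that $2e-P\in F^4$. Hence $2^{m-2}(2e-P)$ is the pull-back of a class $c\in H^n(BPSO(n),\mathbf Z)$.

Pull $c$ back to $BG$. The rational Pontryagin classes of flat vector bundles vanish ([MS, Appendix C]). So on $\tilde G$ we have rationally $2^{m+1}c=2^ne=\pm eu$. Since $H^n(G,\mathbf Q)=H^n(\tilde G,\mathbf Q)$, the equality $eu=\pm2^{m+1}c$ holds rationally on $G$. As $c$ is integral, all values of $eu$ on integral cycles are divisible by $2^{m+1}$. ⋄

**Remark 8.2.** Normalize the Euler number of a flat projective bundle as $2^{-n}eu$, so that it agrees, up to sign, with the usual one for vector bundles. By Theorem 8.1, its least positive value on an integral $n$-cycle is $2^{-n/2}$ for $n\equiv2\pmod 4$, and $2^{1-n/2}$ for $4\mid n$.
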